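\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ques}{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\title{Ramsey upper density of path powers\\ and amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey upper density of a connected, locally finite infinite graph with chromatic number $\chi$ is known to lie between $\frac{1}{2(\chi-1)}$ and $\frac1{\chi-1}$. We prove that the upper bound is the exact value for all such graphs with small expansion and large chromatic number. In particular, the $k$-th power of the infinite path has Ramsey upper density exactly $1/k$ for every $k\geq 39$, and the value is $\frac1{\chi-1}$ for every amenable vertex-transitive graph with $\chi\geq 40$.

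For the same graphs and every $\chi\geq3$ we obtain the lower bound $\frac{\chi}{\chi^2-1}$. Some condition on $\chi$ is needed for the exact formula, as we show that it fails for the square of the infinite path.
\end{abstract}

\section{Introduction}

We write $K_\N$ for the complete graph whose vertices are the positive integers, and $[t]$ for the set of positive integers not exceeding $t$. A set $X\subseteq\N$ is measured by its upper density $\bar d(X)=\limsup_{t\to\infty}|X\cap[t]|/t$, and a subgraph of $K_\N$ by the upper density of its vertex set. Throughout, $H$ is a countably infinite graph.

\begin{defi}
For a red-blue coloring of the edges of $K_\N$, consider the supremum of the upper densities of the monochromatic copies of $H$. The Ramsey upper density $\rho(H)$ is the infimum of this quantity over all colorings.
\end{defi}

Erd\H{o}s and Galvin \cite{EG} studied this parameter for the one-way infinite path $P_\infty$, and DeBiasio and McKenney \cite{DM} defined it in general. Corsten, DeBiasio, Lamaison and Lang \cite{CDLL} found that $\rho(P_\infty)=(12+\sqrt8)/17$. Their result was extended, in terms of a certain optimization problem, to many bipartite graphs by Lamaison \cite{Lam}, and to infinite clique factors and odd cycle factors by Balogh and Lamaison \cite{BL}.

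Much less is known when $H$ is connected and not bipartite. The general bounds are due independently to Lamaison and to Corsten, DeBiasio and McKenney. A graph is locally finite if all its degrees are finite.

\begin{theo}[\cite{CDM,Lam}]\label{previous}
If $H$ is connected and locally finite, and $\chi(H)$ is finite, then
\[\frac1{2(\chi(H)-1)}\leq\rho(H)\leq\frac1{\chi(H)-1}.\]
\end{theo}

For the upper bound, color an edge red when its ends are congruent modulo $\chi(H)-1$, and blue otherwise. It is shown in \cite{Lam} that this bound is attained by certain graphs whose independent sets can be arbitrarily many times larger than their neighborhoods, which forces unbounded degrees.

The basic test case is the $k$-th power $P_\infty^k$ of the infinite path, in which $x,y\in\N$ are adjacent when $0<|x-y|\leq k$. It has chromatic number $k+1$, and it is the connected counterpart of the infinite $K_{k+1}$-factor. A partition theorem of Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS} gives $\rho(P_\infty^k)\geq2^{1-2k}$ and $\rho(P_\infty^2)\geq1/4$, as noted in \cite{DM}. To our knowledge, the best bounds so far for $k\geq2$ are those of Theorem \ref{previous}, namely $\frac1{2k}\leq\rho(P_\infty^k)\leq\frac1k$.

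We close the gap in Theorem \ref{previous} for all graphs of large chromatic number that expand poorly, in the following sense. For $S\subseteq V(H)$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$.

\begin{defi}
We denote by $h(H)$ the infimum of the numbers $x$ for which $H$ has infinitely many pairwise disjoint non-empty vertex sets $S$, all of the same finite size, with $|N(S)|\leq x|S|$. If there is no such $x$, then $h(H)=\infty$.
\end{defi}

In contrast to \cite{BL,Lam}, the sets $S$ need not be independent.

\begin{theo}\label{main}
Let $H$ be a connected, locally finite graph with finite chromatic number. Suppose that
\begin{enumerate}[label=(\roman*)]
\item\label{casei} $h(H)=0$ and $\chi(H)\geq40$, or
\item\label{caseii} $h(H)\leq1/100$ and $\chi(H)>100$.
\end{enumerate}
Then $\rho(H)=\dfrac1{\chi(H)-1}$.
\end{theo}

Many natural graphs have $h(H)=0$. In $P_\infty^k$, or in any infinite subgraph of it, one can take long intervals. A graph is amenable if it has finite sets with $|N(S)|/|S|$ arbitrarily small, and in the vertex-transitive case one can take disjoint translates of these sets. Finally, suppose that $H$ has uniformly subexponential growth, meaning that its largest ball of radius $r$ has $e^{o(r)}$ vertices. Then for every $\epsilon>0$ each vertex is the center of a ball $S$ of bounded size with $|N(S)|\leq\epsilon|S|$.

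\begin{cor}
We have $\rho(P_\infty^k)=1/k$ for all $k\geq39$. More generally, a connected, locally finite graph $H$ with $40\leq\chi(H)<\infty$ satisfies $\rho(H)=1/(\chi(H)-1)$ in each of these cases:
\begin{itemize}
\item $H$ has uniformly subexponential growth.
\item $H$ is vertex-transitive and amenable, for example a Cayley graph of an infinite, finitely generated amenable group.
\end{itemize}
\end{cor}

The finite problem behaves differently. Allen, Brightwell and Skokan \cite{ABS} gave, for each $k\geq2$, colorings of $K_n$ in which no monochromatic $k$-th power of a path has more than $n/(k+1)+O(1)$ vertices. So the value $1/k$ cannot be deduced from finite Ramsey numbers.

Our second result concerns all chromatic numbers from three onwards. It improves the lower bound of Theorem \ref{previous} whenever $h(H)$ is finite, and in particular for every non-bipartite graph of bounded degree. It also shows that Theorem \ref{main} does not extend to $\chi(H)=3$.

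\begin{theo}\label{small}
\begin{enumerate}[label=(\roman*)]
\item\label{general} If $H$ is locally finite, $3\leq\chi(H)=k+1<\infty$ and $h(H)<\infty$, then
\[\rho(H)\geq\left(2k-\frac{k^2}{(1+h(H))(k+1)}\right)^{-1}.\]
In particular, $h(H)=0$ implies $\rho(H)\geq\frac{\chi(H)}{\chi(H)^2-1}$.
\item\label{square} $\frac38\leq\rho(P_\infty^2)<\frac12$.
\end{enumerate}
\end{theo}

Several of our tools come from earlier work. Ultrafilters are used to embed infinite graphs in \cite{CDM,ESSS}. Coloring the vertices through a partition into monochromatic cliques appears in \cite{ABS,BL}, and \cite{ABS} observes that red cliques which cannot be connected in red are joined almost entirely in blue. The interaction between cliques of different colors is exploited in \cite{AMRS}, for squares of finite paths. Regularity is combined with flows in \cite{CDLL,Lam}. The main new steps are Lemma \ref{true}, which shows that finite cliques can be connected to infinity in their own color, and Lemmas \ref{onescale}--\ref{deficit}, which compare the two colors at one scale and then across scales.

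\section{Proof of Theorem \ref{main}}

Given a coloring with no dense copy of $H$, we will split almost all of $\N$ into $p$ red sets and $q$ blue sets, where $p,q\leq\chi(H)-1$. Each set can be essentially covered by a copy of $H$ of its own color, which accounts for the lower bound in Theorem \ref{previous}. A red copy can also pick up vertices from the blue sets, and vice versa. Estimating these gains leads to three constraints on $p$ and $q$.

\begin{lemma}\label{key}
Let $H$ be locally finite with $3\leq\chi(H)=k+1<\infty$ and $h(H)<\infty$, and let $\kappa=(1+h(H))(k+1)$. Suppose that $\rho(H)<\min\{\frac1k,\frac2{k+3}\}$. Then there are integers $0\leq q\leq p\leq k$ such that, with $P=\kappa-p$ and $Q=\kappa-q$,
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\rho(H)\,(p+q-pq/\kappa)\geq1$;
\item\label{b} $k-q\leq2\sqrt{P(Q+2)}$;
\item\label{c} $Q(P+2)\geq k^2/16$ or $(Q+2)(p+q-k)\geq k^2/4$.
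\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi(H)=k+1$. By Theorem \ref{previous} it is enough to rule out $\rho(H)<1/k$. Suppose that this holds. As $1/k\leq2/(k+3)$, Lemma \ref{key} applies. Since $p+q-pq/\kappa=\kappa-PQ/\kappa$, part \ref{a} gives
\[PQ<\kappa(\kappa-k).\]
We show that both alternatives in \ref{c} fail.

In case \ref{casei} we have $k\geq39$ and $\kappa=k+1$. Thus $P\leq Q$ are positive integers with $PQ\leq k$, and $p+q-k=k+2-P-Q$. If $P\leq2$, then \ref{b} gives $(Q-1)^2\leq8(Q+2)$, so $Q\leq11$. Hence
\[Q(P+2)\leq44<\frac{k^2}{16},\qquad(Q+2)(p+q-k)\leq13(k-10)<\frac{k^2}4.\]
If $P\geq3$, then $Q\leq k/3$, and
\[Q(P+2)\leq\frac{5k}3<\frac{k^2}{16},\qquad(Q+2)(p+q-k)\leq\Big(\frac k3+2\Big)\Big(\frac{2k}3-1\Big)<\frac{k^2}4.\]

In case \ref{caseii} we have $k\geq100$ and $\kappa-k\leq0.0201k$. Then $PQ\leq0.0206k^2$, so $P\leq0.144k$ and $Q(P+2)\leq PQ+2\kappa<k^2/16$. By \ref{b}, the number $z=k-q$ is at most $0.31k$. Therefore
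\[(Q+2)(p+q-k)\leq(z+0.0401k)(k-z)\leq0.3501\cdot0.69\,k^2<\frac{k^2}4.\qedhere\]
\end{proof}

The remainder of this section proves Lemma \ref{key}. There are finitely many pairs $(p,q)$, and \ref{a}--\ref{c} are preserved under limits. So we may replace $\kappa$ by an arbitrary rational number $\kappa>(1+h(H))(k+1)$. We may also fix a coloring and replace $\rho(H)$ by the supremum $\lambda$ of the upper densities of its monochromatic copies of $H$, assuming that
\begin{equation}\label{assume}
\lambda<\min\left\{\frac1k,\frac2{k+3}\right\}.
\end{equation}
Every definition and statement below is also used with the colors exchanged.

We need two facts about $H$. First, there is an integer $m\geq1$, with $\kappa m$ an integer, such that $H$ has infinitely many disjoint \emph{blocks}. These are sets $S$ which split into $k+1$ independent sets of size $m$ and satisfy $|S\cup N(S)|\leq\kappa m$. Indeed, there are infinitely many disjoint sets $S'$ of a common size with $|S'\cup N(S')|\leq\kappa|S'|/(k+1)$, and by local finiteness we can take them pairwise non-adjacent. A block is the union of a suitable number of them, on which we use each of the $k+1$ cyclic shifts of a proper coloring of $H$ equally often.

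Second, $V(H)$ can be partitioned into finite non-empty \emph{layers} $L_1,L_2,\dots$ such that every edge lies in one layer or joins consecutive layers. To see this, enumerate $V(H)$, and let $L_{i+1}$ consist of $N(L_1\cup\dots\cup L_i)$ and the first vertex not yet used.

\medskip\noindent\textbf{Classes of ultrafilters.}
All ultrafilters on $\N$ will be non-principal. For $v\in\N$ and an ultrafilter $U$, let $c(v,U)$ be the color in which the neighborhood of $v$ belongs to $U$. For two ultrafilters, let $c(U,U')$ be the color $C$ such that $\{v:c(v,U')=C\}\in U$. The \emph{color of $U$} is $c(U,U)$, and we put
\[A(U)=\{v\in\N:c(v,U)=c(U,U)\}\in U.\]
Choosing vertices greedily in $A(U)$, we see that every member of a red ultrafilter $U$ contains an infinite red clique.

Two red ultrafilters $U,U'$ are \emph{linked} if, for every $s$, some red clique of size $2s$ splits into $s$ vertices of $A(U)$ and $s$ vertices of $A(U')$. A \emph{red class} is a connected component of this relation. If $U$ and $U'$ are in different red classes, then the red cliques in $A(U)\cap A(U')$ have bounded size. Thus $A(U')\notin U$, that is,
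\begin{equation}\label{opposite}
c(U,U')\text{ is blue whenever $U,U'$ are in different red classes.}
\end{equation}

Embeddings will be described by labeling vertices with numbers and ultrafilters. Two labels are \emph{red-joined} if they are the ends of a red edge, or a number $v$ and an ultrafilter $U$ with $c(v,U)$ red, or two ultrafilters $U,U'$, possibly equal, with $c(U,U')$ and $c(U',U)$ both red.

\begin{lemma}\label{greedy}
Suppose that the vertices of a finite graph are labeled so that no number is used twice and adjacent vertices have red-joined labels. Then the graph has a red embedding which sends each vertex labeled by a number to that number, and each other vertex into any prescribed member of its label.
\end{lemma}

\begin{proof}
Place the vertices labeled by numbers, and then the others one at a time. We require the image of a vertex with label $U$ to be unused, to lie in the prescribed set, and to be red-joined to the images of its placed neighbors and to the labels of its unplaced neighbors. Each of these finitely many conditions holds on a member of $U$.
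\end{proof}

The next definition describes how a red copy of $H$ can cover additional vertices.

\begin{defi}
Let $\cC$ be a red class. A vertex is attached to $\cC$ if it lies in $A(U)$ for some $U\in\cC$. A $\cC$-tile is a disjoint union $Z\cup T_1\cup\dots\cup T_a\subseteq\N$ for which there are $U\in\cC$ and blue ultrafilters $W_1,\dots,W_b$ from distinct classes, with $a,b\geq0$ and $a+b\leq k$, such that:
\begin{itemize}
\item $Z$ is a red clique of size $(\kappa-a-b)m$ in $A(U)$, and each $T_j$ has size $m$;
\item all edges between two of the sets $Z,T_1,\dots,T_a$ are red;
\item $c(v,W_j)$ is red for every vertex $v$ of the tile and every $j\leq b$.
\end{itemize}
A $\cC$-set is a finite disjoint union of $\cC$-tiles and single vertices attached to $\cC$.
\end{defi}

\begin{lemma}\label{cover}
For every class $\cC$ and $\epsilon>0$ there is $t_0$ such that $|Y\cap[t]|\leq(\lambda+\epsilon)t$ for all $t\geq t_0$ and all $\cC$-sets $Y$. In particular, the set of vertices attached to $\cC$ has upper density at most $\lambda$.
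\end{lemma}

\begin{proof}
Let $\cC$ be red and fix $U_0\in\cC$. Call a red embedding of finitely many initial layers of $H$ \emph{good} if its last layer lies in $A(U_0)$. The empty embedding is good. We claim that a good embedding can be properly extended to a good embedding which covers any given $\cC$-set $Y$ disjoint from its image.

Label the embedded vertices by their images. We label further layers in \emph{runs}. A run is a sequence of consecutive layers labeled with a single $U\in\cC$, apart from some exceptional vertices outside its first and last layers. The first and last runs use $U_0$. To pass from a run with label $U$ to a run with a linked label $U'$, we insert two layers between them. These are labeled with distinct vertices of a red clique, the first layer in $A(U)$ and the second in $A(U')$, avoiding $Y$ and all numbers used so far. Hence we can move between any two members of $\cC$.

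Each tile and each single vertex of $Y$ gets a run of its own. For a single vertex $v\in A(U)$, we give the label $v$ to one interior vertex of a run with label $U$. For a tile, we make the run with label $U$ so long that its interior contains $S\cup N(S)$ for some block $S$. We label $a$ of the independent sets of $S$ bijectively with $T_1,\dots,T_a$, and $b$ others with $W_1,\dots,W_b$, one ultrafilter for each set. At most $|Z|$ vertices of $S\cup N(S)$ remain, and they receive distinct labels from $Z$. Any unused vertices of $Z$ are treated as single vertices. Adjacent vertices now have red-joined labels, by the definition of a tile and the blue version of \eqref{opposite}. Lemma \ref{greedy} proves the claim.

Suppose that the lemma fails. Given a good embedding, choose $t$ much larger than the number of embedded vertices and a $\cC$-set $Y$ with $|Y\cap[t]|>(\lambda+\epsilon)t$. Tiles have at most $\kappa m$ vertices, so after discarding the tiles and single vertices that meet the current image we can extend the embedding to cover $(\lambda+\epsilon/2)t$ elements of $[t]$. Repeating this forever gives a red copy of $H$ with upper density greater than $\lambda$, a contradiction.
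\end{proof}

\begin{lemma}\label{few}
There are at most $k$ classes of each color.
\end{lemma}

\begin{proof}
Suppose that $U_1,\dots,U_{k+1}$ lie in different red classes. Let $\Omega_i$ be the set of $v$ such that $c(v,U_j)$ is blue for all $j\neq i$, and let $\Omega=\bigcup_i\Omega_i$. By \eqref{opposite} we have $\Omega_i\in U_i$.

Take a proper coloring $\psi:V(H)\to[k+1]$ which uses every color infinitely often. It exists because a color used finitely often can be given to part of an infinite color class. We embed $H$ in blue, sending each $x$ into $\Omega_{\psi(x)}$, by alternating two steps. In one step we embed the first unembedded vertex $x$. This is possible because the blue neighborhoods of the images of its neighbors belong to $U_{\psi(x)}$. In the other step we take the least unused $v\in\Omega$, say $v\in\Omega_i$, and make it the image of a new vertex of color $i$ with no embedded neighbor. The resulting copy contains $\Omega$, so $\bar d(\Omega)\leq\lambda$.

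Every vertex outside $\Omega$ lies in at least two of the sets $A(U_i)$. By Lemma \ref{cover} we get $1\leq\lambda+(k+1)\lambda/2$, contrary to \eqref{assume}.
\end{proof}

\begin{lemma}\label{true}
There is a finite family $\cU$ of red ultrafilters such that the red cliques disjoint from $\bigcup_{U\in\cU}A(U)$ have bounded size.
\end{lemma}

\begin{proof}
Suppose not, and let $\Delta=\kappa m$. For every $n$ and every finite family $\cU$ of red ultrafilters, the set of ordered red cliques of size $k\Delta$ that avoid $[n]\cup\bigcup_{U\in\cU}A(U)$ is non-empty. These sets have the finite intersection property, so some ultrafilter $\mathcal W$ on the set of ordered red cliques of size $k\Delta$ contains all of them. Its coordinate projections $W_1,\dots,W_{k\Delta}$ are non-principal ultrafilters on $\N$. They are blue, since a red $W_j$ would contain both $A(W_j)$ and its complement. By Lemma \ref{few} we may assume that $W_1,\dots,W_\Delta$ lie in the same class.

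Let $X=\N\setminus\bigcup_{j\leq\Delta}A(W_j)$. By Lemma \ref{cover}, $\bar d(\N\setminus X)\leq\lambda$. For $v\in X$ and $j\leq\Delta$, both $\N\setminus X$ and the red neighborhood of $v$ belong to $W_j$. Taking intersections in $\mathcal W$, we find that every finite subset of $X$ is completely joined in red to infinitely many disjoint red cliques of size $\Delta$ outside $X$.

Suppose that $X$ contains an infinite red clique $M$. We may assume that $\bar d(M)=0$ and that $X\setminus M$ is infinite. Vertices of blocks have degree less than $\Delta$, so $H$ has an infinite set $I$ of such vertices at pairwise distance at least four. Map $I$ bijectively to $X\setminus M$, and map $V(H)\setminus(I\cup N(I))$ injectively to $M$. Then, for each $x\in I$ in turn, map the neighbors of $x$ to an unused red clique outside $X$ that is joined in red to the finitely many relevant vertices of $X$. This is a red copy of $H$, so $\bar d(X)\leq\lambda$. Hence $\lambda\geq1/2$, contrary to \eqref{assume}.

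Therefore every ultrafilter containing $X$ is blue. The set of vertices attached to no blue class is a subset of $X$, and it must be finite: otherwise it would belong to a blue ultrafilter $V$ and would meet $A(V)$. Lemmas \ref{cover} and \ref{few} now give $k\lambda\geq1$, again contrary to \eqref{assume}.
\end{proof}

\medskip\noindent\textbf{Coloring the vertices.}
Let there be $p$ red classes and $q$ blue classes, with representatives $U_1,\dots,U_p$ and $V_1,\dots,V_q$. Put $P=\kappa-p$ and $Q=\kappa-q$, so that $P,Q\geq1$. Let $\cU$ consist of the representatives and the families given by Lemma \ref{true} for both colors. The \emph{type} of $v\in\N$ is the vector $(c(v,U))_{U\in\cU}$.

In each interval $(2^{a-1},2^a]$, choose a maximal family of disjoint monochromatic cliques of size $\lfloor\sqrt a\rfloor$, each with all its vertices of one type. By Ramsey's theorem they cover all but $o(2^a)$ elements of the interval. Discard finitely many of these cliques so that each remaining red clique lies in $A(U)$ for some red $U\in\cU$, and all such $U$ belong to one class. This is possible by Lemma \ref{true} and the definition of a class. Do the same for blue. Let $R_i$ be the union of the red cliques corresponding to the $i$-th red class, define $B_j$ likewise, and put $R=\bigcup R_i$ and $B=\bigcup B_j$.

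From now on $n$ tends to infinity through powers of two, and $X(t)$ stands for $X\cap[t]$. The sets just defined have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} $|R(n)|+|B(n)|=n-o(n)$.
\item\label{p2} If $v\in B_j$ and $j'\neq j$, then $c(v,V_{j'})$ is red.
\item\label{p3} If $j\neq j'$, then only $o(n^2)$ edges between $B_j(n)$ and $B_{j'}(n)$ are blue.
\end{enumerate}
The first two are immediate. For the third, and again below, we use a theorem of Erd\H{o}s \cite{Erd}: given $r$, $s$ and $\epsilon>0$, an $r$-partite $r$-uniform hypergraph of density at least $\epsilon$ whose parts are all large enough contains a complete $r$-partite subhypergraph with parts of size $s$. If \ref{p3} failed, there would be pairs of arbitrarily large chosen cliques, one in $B_j$ and one in $B_{j'}$, with blue density bounded away from zero. The case $r=2$ would then show that two members of $\cU$ from different classes are linked.

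\medskip\noindent\textbf{Fractional packings.}
For $u\in R$ let $D(u)=\{j:u\in A(V_j)\}$, and for $v\in B$ let $D(v)=\{i:v\in A(U_i)\}$. Write $d(\cdot)=|D(\cdot)|$.

Let $G$ be a bipartite graph between $R(n)$ and $B(n)$, whose edges keep their colors. A \emph{star of $R_i$} consists of a center $u\in R_i(n)$ and a possibly empty set $F$ of leaves. The leaves are red neighbors of $u$ in $G$, with at most one in each $B_j$. If $J$ is the set of $j$ with $F\cap B_j\neq\emptyset$, the \emph{cost} of the star is $Q+|D(u)\setminus J|$. Note that
\begin{equation}\label{cost}
\text{the cost is at most }\min\{Q+d(u),\ \kappa-|F|\}.
\end{equation}
Given non-negative weights on the stars of $R_i$, the \emph{load} of $v\in B$ is the total weight of the stars containing it. The weights form a \emph{packing for $R_i$} if all loads are at most 1 and, at each center, the sum of weight times cost is at most 1. The \emph{value} of the packing at time $t$ is
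\[|R_i(t)|+|\{v\in B(t):i\in D(v)\}|+\sum_{v\in B(t),\ i\notin D(v)}\operatorname{load}(v).\]
This is at least $|R_i(t)|$ plus the total load on $B(t)$. Packings for $B_j$ are defined symmetrically, with $P$ in place of $Q$.

\begin{lemma}\label{packing}
One can choose $G=G_n$, containing all but $o(n^2)$ of the pairs between $R(n)$ and $B(n)$, so that every packing has value at most $\lambda t+o(n)$ at every time $t\leq n$. The error term is uniform.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and let $\gamma=\eta/(2k)$. Cut $[n]$ into $\lceil1/\eta\rceil$ almost equal intervals, and subdivide them according to type and to membership in the sets $R_i$ and $B_j$. The regularity lemma \cite{KS} gives a bounded number of clusters of equal size, each inside one of these parts, which cover all but $\gamma n$ vertices, and such that all but a $\gamma$ proportion of the pairs of clusters are $\gamma$-regular. Put an edge between $R(n)$ and $B(n)$ in $G$ if it lies in a regular pair in which its color has density at least $\eta$. At most $3\eta n^2$ pairs are omitted. We show that for large $n$ all values are at most $\lambda t+3\eta n$. The lemma then follows by letting $\eta$ tend to zero slowly.

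Take a packing for $R_i$, and let $\cC$ be the class of $U_i$. The \emph{shape} of a star is the list of clusters containing its vertices. There are boundedly many shapes, and the shape determines $D(u)$, $J$ and the cost. For each shape of total weight $w$ we will find $\lfloor(1-\eta)w/m\rfloor$ tiles, with $Z$ in the cluster of the center and one set $T_j$ in the cluster of each leaf. Their blue ultrafilters are the $V_j$ with $j\notin J\cup D(u)$. With this choice $|Z|$ is $m$ times the cost, and the last condition in the definition of a tile holds by \ref{p2}.

We choose all these tiles greedily and disjointly. By the definition of a packing, at least an $\eta$ proportion of each cluster is always unused. Let $X_0$ and $X_j$, $j\in J$, be the unused parts of the clusters of the current shape. By regularity, at least half of the vertices of $X_0$ have at least $\eta|X_j|/2$ red neighbors in every $X_j$. By \ref{p3}, the proportion of tuples in $X_0\times\prod_{j\in J}X_j$ that form red cliques is therefore bounded away from zero. The set $X_0$ has linear size and is a disjoint union of $o(n)$ red cliques. So the proportion is still bounded away from zero when $X_0$ is replaced by a suitable one of these cliques, with size tending to infinity. The theorem of Erd\H{o}s now gives the next tile.

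Let $Y$ be the $\cC$-set formed by the tiles and all other vertices of $[n]$ attached to $\cC$. In each cluster inside $B$, the tiles cover at least $1-\eta$ times the total load, minus $O(1)$. Whether $i\in D(v)$ depends only on the cluster of $v$. Ignoring the one interval that $t$ may cut, we see that the value at time $t$ is at most $|Y\cap[t]|+2\eta n+O(1)$. Lemma \ref{cover} completes the proof.
\end{proof}

Fix these graphs $G_n$ and any $\mu$ with $\lambda<\mu<1/k$. Let $\xi=1-k\mu$ and $\delta=\xi/(2\kappa^2)$. A \emph{time} will now be a real number $t\in[\delta n,n]$, and we always write $\tau=\mu t$. For large $n$, at every time,
\begin{equation}\label{budget}
\text{every packing has value at most }\tau,\quad\text{and}\quad|R(t)|+|B(t)|\geq k\tau.
\end{equation}
The zero packings show that $|R_i(t)|,|B_j(t)|\leq\tau$. Adding their values over the red classes gives $|R(t)|+\sum_{v\in B(t)}d(v)\leq k\tau$. Together with \eqref{budget} and the symmetric statement, this yields
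\begin{equation}\label{average}
\sum_{v\in B(t)}d(v)\leq|B(t)|,\qquad\sum_{u\in R(t)}d(u)\leq|R(t)|.
\end{equation}

\medskip\noindent\textbf{One scale.}
The first constraint comes from testing the dual solutions of all $p+q$ packing problems on a single random set.

\begin{lemma}\label{onescale}
We have $\mu(p+q-pq/\kappa)\geq1$.
\end{lemma}

\begin{proof}
We work at time $n$, and within this proof all sets are restricted to $[n]$. Let $\sigma=\tau/\kappa$. Form a random set $\Sigma$ by choosing at most one vertex from each $X\in\{R_1,\dots,R_p,B_1,\dots,B_q\}$, independently, where each vertex of $X$ has probability $1/\max\{|X|,\sigma\}$. For $u\in\Sigma\cap R$, let $\deg(u)$ be the number of red edges of $G$ from $u$ to $\Sigma\cap B$. For $v\in\Sigma\cap B$, define $\deg(v)$ in the same way with blue edges. We claim that
\begin{equation}\label{contribution}
\E\sum_{u\in\Sigma\cap R_i}(\kappa-\deg(u))\geq\frac{|R_i|}\sigma.
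\end{equation}
If $|R_i|<\sigma$ this is clear, as $\kappa-\deg(u)\geq\kappa-k\geq1$.

Suppose that $|R_i|\geq\sigma$. Every packing for $R_i$ has total load at most $\tau-|R_i|$. By linear programming duality there is $y:R_i\cup B\to[0,\infty)$, with total sum at most $\tau-|R_i|$, such that every star $(u,F)$ satisfies
\[\operatorname{cost}(u,F)\,y(u)+y(F)\geq|F|.\]
Here $y(F)$ is the sum of $y$ over $F$. Put $x(u)=1+y(u)$ for $u\in R_i$. Then $x(R_i)+y(B)\leq\tau$, and \eqref{cost} gives $(\kappa-|F|)x(u)\geq\kappa-y(F)$. The vertex $u\in\Sigma\cap R_i$ is uniform and independent of $\Sigma\cap B$. By convexity, and since $\kappa=\tau/\sigma$,
\[\E[\kappa-\deg(u)]\geq\E\left[\frac1{x(u)}\right]\E[\kappa-y(\Sigma\cap B)]\geq\frac{|R_i|}{x(R_i)}\cdot\frac{\tau-y(B)}\sigma\geq\frac{|R_i|}\sigma.\]
This proves \eqref{contribution}.

Let $p'=|\Sigma\cap R|$ and $q'=|\Sigma\cap B|$. Each edge of $G$ inside $\Sigma$ is counted by $\deg$ at exactly one end, and the expected number of pairs between $\Sigma\cap R$ and $\Sigma\cap B$ missing from $G$ is $o(n^2)/\sigma^2=o(1)$. Adding \eqref{contribution} over all classes of both colors gives
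\[\frac{n-o(n)}\sigma\leq\E[\kappa(p'+q')-p'q']+o(1)\leq\kappa(p+q)-pq+o(1),\]
where we used $p'\leq p\leq\kappa$ and $q'\leq q\leq\kappa$. As $n/\sigma=\kappa/\mu$, we are done.
\end{proof}

\medskip\noindent\textbf{Many scales.}
We next show that $R$ and $B$ cannot both be large at the same time, although each of them is small at some time. Both statements use the following packing.

Let $t$ be a time and let $X\subseteq R_i(n)$ with $|X|\leq Q\tau$. For each $u\in X$, take a random star centered at $u$ which contains each red neighbor of $u$ in $G$ lying in $B(t)$ with probability $1/\tau$, and has no other leaves. This is possible because $|B_j(t)|\leq\tau$ for all $j$. Give each star its probability divided by $Q+d(u)$ as its weight. All loads are at most $|X|/(Q\tau)\leq1$, so by \eqref{cost} this is a packing. From \eqref{budget} we obtain
\begin{equation}\label{spread}
\sum_{\substack{uv\in G\text{ red}\\ u\in X,\ v\in B(t)}}\frac1{Q+d(u)}\leq\tau\,(\tau-|R_i(t)|).
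\end{equation}

\begin{lemma}\label{product}
At every time,
\[|R(t)|\,|B(t)|\leq(\max\{P,Q\}+2)(p+q-k)\tau^2+o(n^2).\]
\end{lemma}

\begin{proof}
Add the inequalities \eqref{spread} for $X=R_i(t)$, $i\leq p$, and their blue versions. By \eqref{budget},
\[\sum_{u\in R(t)}\sum_{v\in B(t)}\frac1{\max\{P,Q\}+d(u)+d(v)}\leq(p+q-k)\tau^2+o(n^2).\]
By \eqref{average} the average denominator is at most $\max\{P,Q\}+2$, and the lemma follows from convexity.
\end{proof}

\begin{lemma}\label{deficit}
At some time, $|B(t)|\leq2\sqrt{Q(P+2)}\,\tau+o(n)$.
\end{lemma}

\begin{proof}
We first find a large subset of some $R_i$ with few blue neighbors. Let $T=n/\kappa$ and $R_i^\circ=\{u\in R_i(T):d(u)=0\}$. For $v\in B$ put $e(v)=1/(P+d(v))$, and for $X\subseteq R(n)$ let $\Gamma(X)$ be the set of blue neighbors of $X$ in $G$. For each $i$, let $X_i\subseteq R_i^\circ$ be inclusion-maximal subject to $e(\Gamma(X_i))\leq|X_i|$.

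By maximality, $e(\Gamma(X))\geq|X|$ for every $X\subseteq R_i^\circ\setminus X_i$. The weighted form of Hall's theorem gives numbers $f(u,v)\geq0$, supported on the blue edges of $G$ between $R_i^\circ\setminus X_i$ and $B(n)$, with sum 1 at each $u$ and sum at most $e(v)$ at each $v$. We do this separately for each $i$. For each $v\in B(n)$ there is then a random star centered at $v$ that contains each $u$ with probability $f(u,v)/e(v)$, since a star may have one leaf in every $R_i$. Multiply these probabilities by $e(v)$. The stars centered in $B_j$ now form a packing for $B_j$.

Add the values of these $q$ packings at time $T$. Every vertex of $B(T)$ contributes 1, every $u\in R(T)$ with $d(u)>0$ contributes at least 1, and every vertex of $R_i^\circ\setminus X_i$ contributes 1. Hence
\[T-o(n)-\sum_i|X_i|\leq q\mu T\leq(1-\xi)T.\]
So one of the sets $X=X_i$ satisfies $\xi T/(2k)\leq|X|\leq\mu T$.

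We now pass to a time determined by the size of $X$. Let $\alpha=\sqrt{(P+2)/Q}$, and define $t$ by $\tau=\alpha|X|$. Since $1/\kappa\leq\alpha\leq\kappa$ and $\mu<1/k$, we have $\delta n\leq t\leq n$. Also $|X|\leq Q\tau$. Put $\Gamma'=\Gamma(X)\cap[t]$, and write $|\Gamma'|=z|X|$ and $|B(t)|=\beta|X|$. All but $o(n^2)$ pairs between $X$ and $B(t)\setminus\Gamma'$ are red edges of $G$, and $d$ vanishes on $X$. Thus \eqref{spread} gives
\[\beta-z\leq Q\alpha^2+o(1)=P+2+o(1).\]
On the other hand, the Cauchy--Schwarz inequality and \eqref{average} give
\[|\Gamma'|^2\leq e(\Gamma')\sum_{v\in\Gamma'}(P+d(v))\leq|X|\,(P|\Gamma'|+|B(t)|),\]
that is, $z^2\leq Pz+\beta$. Combining the two bounds, $(z+1)(z-P-2)\leq o(1)$. Therefore $z\leq P+2+o(1)$ and $\beta\leq2(P+2)+o(1)$. The lemma follows, as $|B(t)|=\beta\tau/\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By exchanging the colors we may assume $q\leq p$, so that $P\leq Q$. Part \ref{a} is Lemma \ref{onescale} as $\mu$ tends to $\lambda$. At every time $|B(t)|\leq q\tau$, and so $|R(t)|\geq(k-q)\tau$ by \eqref{budget}. Part \ref{b} then follows from the red version of Lemma \ref{deficit}.

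For \ref{c}, suppose that $Q(P+2)<k^2/16$. Then also $P(Q+2)<k^2/16$. By both versions of Lemma \ref{deficit} and by \eqref{budget}, for large $n$ there is a time with $|B(t)|<|R(t)|$ and a time with $|R(t)|<|B(t)|$. The difference changes in steps of one, so at some time in between $|R(t)|=|B(t)|\geq k\tau/2$. Lemma \ref{product} now gives $(Q+2)(p+q-k)\geq k^2/4$.
\end{proof}

\section{Proof of Theorem \ref{small}}

\begin{proof}[Proof of Theorem \ref{small}\ref{general}]
Let $\kappa=(1+h(H))(k+1)$. Since $k\geq2$,
\[2k-\frac{k^2}\kappa\geq k+\frac k{k+1}\geq\max\left\{k,\frac{k+3}2\right\}.\]
So the bound holds unless Lemma \ref{key} applies. In that case it follows from part \ref{a} of the lemma, because $p+q-pq/\kappa\leq2k-k^2/\kappa$ for $p,q\leq k$.
\end{proof}

This gives the lower bound in part \ref{square}. For the upper bound we start from two red cliques joined in blue, and add a sparse blue clique which interacts with them at alternating scales.

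\begin{proof}[Proof of Theorem \ref{small}\ref{square}]
We will partition $\N$ into infinite sets $R_1$, $R_2$ and $B$. Color the edges inside $R_1$ and inside $R_2$ red, and those inside $B$ or between $R_1$ and $R_2$ blue. For $i\in\{1,2\}$, an integer $\ell\equiv i\pmod2$ and $6^{\ell-2}<j\leq6^\ell$, join the $j$-th vertex of $B$ in red to the first $s_\ell=\lfloor6^\ell/4\rfloor$ vertices of $R_i$, and in blue to the rest of $R_i$. Up to isomorphism, the coloring does not depend on the partition. We will use that a copy of $P_\infty^2$ splits into disjoint triangles.

A red triangle has at least two vertices in one $R_i$ and none in the other. Hence a red $P_\infty^2$ lies in $R_i\cup B$ for a single $i$. Let $g_i(b)$ be the largest number of the first $b$ vertices of $B$ that such a copy can contain. Then $g_i(b+1)-g_i(b)\in\{0,1\}$. For $\ell\equiv i$, each triangle containing one of the first $6^\ell$ vertices of $B$ uses two of the first $s_\ell$ vertices of $R_i$, so $g_i(6^\ell)\leq6^\ell/8$. For $6^{\ell-1}\leq b\leq6^\ell$ it follows that
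\begin{equation}\label{redsquare}
g_1(b)+g_2(b)\leq\frac{6^\ell}8+\frac{6^{\ell-1}}8+(b-6^{\ell-1})\leq\frac{47}{48}b.
\end{equation}

A blue triangle has at least one vertex in $B$ and at most one in each $R_i$. For $\ell\equiv i$ with $\ell\geq2$, the first $s_\ell$ vertices of $R_i$ have at most $6^{\ell-2}=s_\ell/9$ blue neighbors in $B$ altogether, so a blue $P_\infty^2$ contains at most $s_\ell/9$ of them. Let $\ell\geq3$ and $s_{\ell-1}\leq r\leq s_\ell$. Among the first $r$ vertices of $R_1$ and the first $r$ vertices of $R_2$, the total number in a blue copy is at most
\begin{equation}\label{bluesquare}
\frac{s_\ell}9+\frac{s_{\ell-1}}9+(r-s_{\ell-1})\leq\frac{26}{27}r.
\end{equation}

Now let $B$ be the set of multiples of 100, and put $w_i(t)=|R_i\cap[t]|+g_i(\lfloor t/100\rfloor)$. Assign each $t\notin B$ in turn to a set $R_i$ with $w_i(t-1)$ minimum. Then $|w_1(t)-w_2(t)|\leq2$ for all $t$, and both sets $R_i$ are infinite. By \eqref{redsquare},
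\[w_i(t)\leq\left(\frac12-\frac1{9600}\right)t+O(1),\]
so every red copy has upper density at most $\frac12-\frac1{9600}$. Moreover $|R_i\cap[t]|\leq t/2$ for large $t$. By \eqref{bluesquare}, every blue copy has upper density at most $\frac1{100}+\frac{13}{27}<0.492$. Thus $\rho(P_\infty^2)\leq\frac12-\frac1{9600}$.
\end{proof}

\section{Open problems}

For connected, locally finite graphs with $h(H)=0$, the formula $\rho(H)=1/(\chi(H)-1)$ holds when $\chi(H)\geq40$ and can fail when $\chi(H)=3$. We have not settled the range in between, where Theorem \ref{small} determines $\rho(H)$ up to a factor of $1+1/\chi(H)$. The constant 40 comes from the estimates in Lemmas \ref{product} and \ref{deficit}, which we did not optimize.

\begin{ques}
Does Theorem \ref{main}\ref{casei} hold for all $\chi(H)\geq4$? In particular, is $\rho(P_\infty^k)=1/k$ for every $k\geq3$?
\end{ques}

Our coloring for the square uses blocks of geometrically growing size, as does the optimal coloring for the path in \cite{CDLL}. This suggests that its exact density is again the solution of an optimization problem over many scales.

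\begin{ques}
What is the value of $\rho(P_\infty^2)$?
\end{ques}

\end{document}
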